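\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Thin and almost flat singularities of stationary varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $m$-dimensional varifolds in $\R^n$ which are stationary, or have
bounded mean curvature, outside a closed set $A$. No bound on the mass near $A$
is assumed. We show that $A$ is removable if its Assouad dimension is less than
$m-1$ and it is close enough to an $m$-plane at every scale, for instance if it
lies in an $m$-dimensional $C^1$ submanifold. The codimension is arbitrary and
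the bound $m-1$ is sharp. This solves the extension problem of Harvey and Lawson
for such sets, but not for all sets of zero $(m-1)$-dimensional measure.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $2\le m<n$, and identify each linear $m$-plane $S\subset\R^n$ with
the orthogonal projection onto it. An $m$-varifold $V$ in an open set
$U\subset\R^n$ is a Radon measure on the set of pairs $(x,S)$ with $x\in U$. Its
weight $\mu$ is its projection to $U$, and its first variation is
\[
 \delta V(X)=\int\dv_SX\,dV,\qquad \dv_SX=\tr(S\,DX),\qquad X\in C^1_c(U,\R^n).
\]
We say that $V$ has mean curvature at most $h$ if
$|\delta V(X)|\le h\int|X|\,d\mu$ for all $X$, and that $V$ is stationary if this
holds with $h=0$. We assume neither rectifiability nor a lower density bound.

A relatively closed set $A\subset U$ will be called {\it removable} if every
$m$-varifold in $U\setminus A$ with mean curvature at most $h$ has finite mass
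near each point of $A$, and its extension by zero has mean curvature at most $h$
in $U$. This is a local property.

For complex varieties of real dimension $m$, Shiffman [SH] proved that the
condition $H^{m-1}(A)=0$ is enough for extension. De Giorgi and Stampacchia [DS]
and Simon [S1] found the same threshold for the minimal surface equation. The
problem of extending general minimal varieties goes back to Harvey and Lawson
[HL]. For varieties which are merely stationary, the published results known to
us (see [HL], [BE]) stop at dimension $m-2$, and it has remained open whether the
true threshold is $m-1$.

The gap has a simple explanation. The potentials $\int|x-y|^{2-m}d\nu(y)$ are
superharmonic on every minimal submanifold, and they provide cutoff functions for
their sets of poles. But these sets have dimension at most $m-2$. If the density
ratios $r^{-m}\mu(B(x,r))$ are bounded near $A$, an elementary cutoff removes any
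set with $H^{m-1}(A)=0$. But such a bound comes from the monotonicity formula,
which is available only after $A$ has been removed.

We need two notions. A set $A\subset\R^n$ is {\it $(s,N)$-thin} if, for
$0<\rho\le r$, no open ball of radius $r$ contains more than $N(r/\rho)^s$ points
of $A$ with mutual distances greater than $\rho$. The Assouad dimension of $A$ is
the infimum of those $s$ for which this holds with some $N$. The set $A$ is
{\it $\eps$-flat} if, for every $x\in A$ and $r>0$, the set $A\cap B(x,r)$ lies
within distance $\eps r$ of an affine $m$-plane. The plane may depend on $x$
and $r$.

Our main result covers the whole range of dimensions below $m-1$.

\begin{thm}\label{main}
Let $0\le s<m-1$ and $N\ge1$. There is $\eps=\eps(m,n,s,N)>0$ with the following
property. If $A\subset\R^n$ is closed, $(s,N)$-thin and $\eps$-flat, then
$A\cap U$ is removable in every open set $U$.
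\end{thm}

\begin{cor}\label{cor}
Let $A$ be relatively closed in $U$. Suppose that $A$ is covered by countably
many compact sets, each of which has Assouad dimension less than $m-1$ and lies
in an $m$-dimensional $C^1$ submanifold. Then $A$ is removable.
\end{cor}

A typical example is the product of $m$ copies of a self-similar Cantor set of
dimension less than $1-1/m$, placed in an $m$-plane. Its dimension can be any
number between $m-2$ and $m-1$, and it does not lie in countably many $C^1$
submanifolds of dimension $m-1$. Theorem \ref{main} also applies to its images
under maps of $\R^n$ with bi-Lipschitz constant close to $1$. Since bounded mean
curvature is allowed, an isometric embedding carries Corollary \ref{cor} over to
stationary varifolds in Riemannian manifolds.

The bound on the dimension cannot be improved: the edge of an $m$-dimensional
half-plane is $0$-flat, has Assouad dimension $m-1$, and is not removable. On the
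other hand, we do not settle the problem for every closed set with
$H^{m-1}(A)=0$. Our proof uses both the flatness and the uniformity contained in
the Assouad dimension.

The proof has three parts. In section 2 we construct barriers which bound the
mass at distance $r$ from $A$ by a power of $r$. This gives enough compactness to
reduce the theorem to the case where $A$ lies in a plane $P$. In section 3 we
treat that case. The part of $V$ which is parallel to $P$ has constant weight
along each horizontal plane, because $A$ is too thin to disconnect such a plane.
The remaining part is controlled by test fields which vanish on all of $P$. It
follows that $\delta V$ is a measure. In section 4 we finish with the following
statement, in which flatness plays no role.

\begin{thm}\label{radon}
Let $A\subset\R^n$ be closed and $(s,N)$-thin with $s<m-1$. Let $V$ be an
$m$-varifold in $U$ which is stationary in $U\setminus A$. If $\delta V$ is a
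Radon measure in $U$, then $V$ is stationary in $U$.
\end{thm}

Our barriers add a multiple of the squared distance from $P$ to a subharmonic
function on $P$. Colding and Minicozzi [CM] used functions of this kind to prove
volume doubling for varifolds confined to a slab; here only $A$ is confined, and
$V$ is arbitrary. The tilt estimate in section 3 is a variant of Allard's
height-tilt inequality [AL]. Section 4 combines the monotonicity formula [AL],
[S2] with the symmetrization of an odd kernel, a device familiar from the theory
of singular integrals (see for instance [MV]).

\section{Reduction to subsets of a plane}

We fix $s<m-1$ and $N$, and write ``thin'' for ``closed and $(s,N)$-thin''.
Unless they are chosen inside a construction, constants depend only on $m,n,s,N$.
Balls are open, $B_R=B(0,R)$, and $d=\dist(\cdot,A)$.

Let $P=\R^m\times\{0\}$, let $\Pi$ be the projection onto $P$, and write
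$x=(y,z)\in\R^m\times\R^{n-m}$. The {\it tilt} of a plane $S$ is
$\tau(S)=\tr\big(S(I-\Pi)\big)$. It is nonnegative and vanishes only for $S=P$.
Put $\Delta_Su=\tr(S\,D^2u)$. The matrix $\Pi-\Pi S\Pi$ is positive semidefinite
with trace $\tau$. Hence, with $\|\cdot\|$ the operator norm,
\begin{equation}\label{lap}
 \Delta_S\big(g(y)+b|z|^2\big)\ \ge\ \Delta g+\big(2b-\|D^2g\|\big)\,\tau(S).
\end{equation}

A thin set $A\subset P$ has the following properties.
\begin{itemize}
\item[(i)] $A$ disconnects neither $P$ nor any ball of $P$, because
$H^{m-1}(A)=0$.
\item[(ii)] There is $R_0\ge10$ such that every ball of $P$ of radius $R_0r$
contains a point with $d\ge10r$. Otherwise $A$ would have about $R_0^m$ points
with mutual distances greater than $r$ near this ball, which is impossible for
large $R_0$.
\end{itemize}

Suppose that $A_i$ are thin sets containing $0$. By the Arzel\`a--Ascoli theorem,
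a subsequence of the functions $d_i=\dist(\cdot,A_i)$ converges locally uniformly
to the distance function $d$ of a closed set $A\ni0$, and $A$ is again thin. We
then write $A_i\to A$. If $A_i$ is $\eps_i$-flat with $\eps_i\to0$, then $A$ lies
in an $m$-plane, which we may rotate to $P$.

\begin{lem}\label{barrier}
Let $A\subset P$ be thin and nonempty, and let $K\subset\{0<d\le2\}$ be compact.
There are $X\in C^1_c(\R^n\setminus A,\R^n)$ and $c>0$, depending on $A$ and $K$,
such that
\[
 \dv_SX\ge c\,(|X|+1_K)\quad\hbox{on }\{d\le2\},\hbox{ for all }S.
\]
\end{lem}

{\it Proof.} Let $\psi$ be a smooth nondecreasing function on $\R$ which vanishes
on $(-\infty,0]$ and is positive on $(0,\infty)$. For every $C^2$ function $u$,
\begin{equation}\label{psi}
 \dv_S\big(\psi(u)\nabla u\big)=\psi'(u)|S\nabla u|^2+\psi(u)\Delta_Su
 \ge\psi(u)\Delta_Su.
\end{equation}
Let $\zeta(z)$ be a smooth cutoff, equal to $1$ for $|z|\le3$ and to $0$ for
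$|z|\ge4$. Note that $d(x)^2=d(y)^2+|z|^2$. We construct one field for the points
close to $P$ and one for the others.

Choose $t_1>0$ and a compact set $K'\subset P\setminus A$ such that $y\in K'$
whenever $(y,z)\in K$ and $|z|\le t_1$. By (ii) there is $y_0\in P$ with
$d(y_0)\ge10$. By (i) there is a smooth, bounded, connected domain $D$, with
closure in $P\setminus A$, which contains $K'$ and the closed unit ball of $P$
around $y_0$. Choose $R$ with $|y|\le R$ on $D\cup K$. Let
$G\in C^\infty(\overline D)$ vanish on $\partial D$, with $-\Delta G$
nonnegative, not identically zero, and supported in that unit ball. Then $G>0$
in $D$. For large $b$, the function
\[
 g_1=bG+|y|^2-R^2-1
\]
is positive on $K'$ and at most $-1$ on $\partial D$. It satisfies
$\Delta g_1=2m$ where $d(y)\le2$.

Put $b_1=\sup\|D^2g_1\|$ and $u_1=g_1+b_1|z|^2$, and choose $0<t\le t_1$ with
$2b_1t^2<1$. Define
\[
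 X_1=\zeta(3z/t)\,\psi(u_1)\nabla u_1\quad\hbox{for }y\in D,
 \qquad X_1=0\quad\hbox{otherwise}.
\]
Since $u_1<0$ on $\partial D\times\{|z|\le4t/3\}$, the field $X_1$ is smooth with
compact support in $\R^n\setminus A$. By (\ref{lap}) and (\ref{psi}),
\begin{equation}\label{X1}
 \dv_SX_1\ge c\,(|X_1|+1_K)\quad\hbox{on }\{d\le2,\ |z|\le t\}.
\end{equation}

For the second field, let $\{y_j\}$ be a maximal subset of $P\cap\{d\ge10\}$ with
mutual distances at least $1$. By (ii), every point of $P$ is within $R_0+1$ of
some $y_j$. Put $R_1=R_0+2$ and $f(y)=(R_1^2-|y|^2)_+^p$, where $p\ge4$ and
$2(p-1)>mR_1^2$. For $|y|<R_1$,
\[
 \Delta f=2p\,(R_1^2-|y|^2)^{p-2}\big(2(p-1)|y|^2-m(R_1^2-|y|^2)\big),
\]
and this is positive if $|y|\ge1$. Hence $g_0=\sum_jf(\cdot-y_j)$ is bounded, has
bounded Hessian, and satisfies $\Delta g_0\ge c_0>0$ where $d(y)\le2$. Set
\[
 u_2=|z|^2+a\Big(g_0(y)-\sup g_0-1-\frac{c_0}{4m}|y|^2\Big),
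 \qquad X_2=\zeta(z)\,\psi(u_2)\nabla u_2 .
\]
The field $X_2$ vanishes near $P$ and has compact support. For small $a>0$,
formula (\ref{lap}) gives $\Delta_Su_2\ge ac_0/2$ on $\{d\le2\}$, and moreover
$u_2>0$ on the compact set
\[
 E=\{d\le2,\ |y|\le R,\ |z|\ge t\}.
\]
By (\ref{psi}), $\dv_SX_2\ge c|X_2|$ on $\{d\le2\}$, and $\dv_SX_2\ge c$ on $E$.

Every point of $\{d\le2\}$ at which (\ref{X1}) could fail lies in $E$. So
$X=X_1+b_2X_2$ has the required property for large $b_2$. \hfill$\square$

\begin{lem}\label{harnack}
There are constants $\eps_1,\kappa\in(0,1)$ and $C,\gamma>0$ with the following
property. Let $A$ be thin and $\eps_1$-flat, let $x\in A$, and let $V$ have mean
curvature at most $\eps_1/r$ in $B(x,5r)\setminus A$. Put
\[
 W(x,r)=\mu\big(B(x,4r)\cap\{d\ge\kappa r\}\big).
\]
Then $\mu\big(B(x,3r)\cap\{d\ge\rho r\}\big)\le C\rho^{-\gamma}\,W(x,r)$ for
$0<\rho\le1$.
\end{lem}

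{\it Proof.} We first find $\Lambda\ge2$ such that
\begin{equation}\label{step}
 \mu\big(B(x,2t)\cap\{d\ge t/2\}\big)\le
 \Lambda\,\mu\big(B(x,\Lambda t)\cap\{d\ge t\}\big)
\end{equation}
whenever $A$ is thin and $\Lambda^{-1}$-flat, $x\in A$, and $V$ has mean
curvature at most $(\Lambda t)^{-1}$ in $B(x,\Lambda t)\setminus A$.

Otherwise there are counterexamples $A_i,V_i$ with $\Lambda=i$, $x=0$ and $t=1$.
We may assume $A_i\to A\subset P$. Apply Lemma \ref{barrier} to
$K=\overline B_2\cap\{d\ge1/4\}$. For large $i$, the field $X$ is supported in
$B_i\setminus A_i$, so that
\[
 \int\big(\dv_SX-|X|/i\big)\,dV_i\le0.
\]
On $\{d\le2\}$ the integrand is at least $c\,1_K$. Elsewhere it is bounded, and
it vanishes unless $d_i\ge1$. Since $K\supset B_2\cap\{d_i\ge1/2\}$ for large
$i$, we obtain (\ref{step}) for $V_i$ with a factor independent of $i$. This is a
contradiction.

Now take $\eps_1=1/\Lambda$, and normalize $x=0$, $r=1$. Suppose that
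$R+(\Lambda+1)t\le4$ and $t\le1$. Choose a maximal subset of $A\cap B_{R+t}$ with
mutual distances greater than $t$. The balls of radius $2t$ around its points
cover $B_R\cap\{d<t\}$, and those of radius $\Lambda t$ have bounded overlap.
Summing (\ref{step}) gives
\[
 \mu\big(B_R\cap\{d\ge t/2\}\big)\le
 C\mu\big(B_{R+(\Lambda+1)t}\cap\{d\ge t\}\big).
\]
Put $\kappa=1/(2\Lambda+2)$, and use this for $t=\kappa,\kappa/2,\kappa/4,\dots$
The radius increases by at most $1$ in total. Hence
$\mu(B_3\cap\{d\ge2^{-k}\kappa\})\le C^kW(0,1)$ for all $k$. \hfill$\square$

\medskip
Increasing $\gamma$, we assume that $\gamma-\frac12$ is an integer. For
$0<\rho<1/5$ we put
\[
 W_\rho(x,r)=\mu\big(B(x,2r)\cap\{\kappa\rho r\le d<4\rho r\}\big),\qquad
 L_R(r)=\mu\big(B_R\cap\{\kappa r\le d<4r\}\big).
\]
Let $\{x_j\}$ be a maximal subset of $A\cap B_{R+r}$ with mutual distances
greater than $r$. The balls $B(x_j,2r)$ cover $B_R\cap\{d<r\}$. The balls
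$B(x_j,4r)$ lie in $B_{R+5r}\cap\{d<4r\}$, and no point belongs to more than
$C_0=9^n$ of them. Therefore
\begin{equation}\label{cover}
 L_R(\rho r)\le\sum_jW_\rho(x_j,r),\qquad \sum_jW(x_j,r)\le C_0L_{R+5r}(r).
\end{equation}

\begin{lem}\label{limit}
Let $A_i,V_i$ satisfy the hypotheses of Lemma \ref{harnack} with $x=0$, $r=1$ and
$W(0,1)=1$. Suppose that their flatness constants and mean curvature bounds tend
to $0$. After a rotation and along a subsequence, $A_i\to A\subset P$, and $V_i$
converges in $B_3\setminus A$ to a stationary varifold $V$. This limit satisfies
\begin{equation}\label{poly}
 \mu\big(B_3\cap\{d\ge r\}\big)\le Mr^{-\gamma}\qquad(0<r\le1),
\end{equation}
where $M=M(m,n,s,N)$. For fixed $\rho$, the upper limit of the quantities
$W_\rho(0,1)$ belonging to $V_i$ is at most
$\mu(\overline B_2\cap\{0<d\le5\rho\})$.
\end{lem}

{\it Proof.} Lemma \ref{harnack} bounds the masses of $V_i$ on compact subsets of
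$B_3\setminus A$. So a subsequence converges weakly there, and its limit is
stationary. Lower semicontinuity on the open set $B_3\cap\{d>r/2\}$ gives
(\ref{poly}). Upper semicontinuity on the compact set
$\overline B_2\cap\{\kappa\rho/2\le d\le5\rho\}$ gives the last assertion.
\hfill$\square$

\medskip
The planar case will be proved in section 3, in the following quantitative form.

\begin{thm}\label{plane}
Let $A\subset P$ be thin with $0\in A$. Let $V$ be stationary in $B_3\setminus A$
and satisfy (\ref{poly}). Then, with $C_1=C_1(m,n,s,N)$,
\[
 \mu\big(\overline B_2\cap\{0<d\le r\}\big)\le C_1r^{m-s}\qquad(0<r<1).
\]
\end{thm}

{\it Proof of Theorem \ref{main}.} Since $m-s>1$, we can fix $\rho<1/5$ with
$C_1(5\rho)^{m-s}<\rho/(2C_0)$. We claim that there is $\eps\le\eps_1$ such that
\[
 W_\rho(x,r)\le\frac{\rho}{2C_0}\,W(x,r)
\]
whenever $A$ is thin and $\eps$-flat, $x\in A$, and $V$ has mean curvature at
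most $\eps/r$ in $B(x,5r)\setminus A$. Indeed, a counterexample has $W(x,r)>0$ by
Lemma \ref{harnack}. It can therefore be normalized by $x=0$, $r=1$ and
$W(0,1)=1$. A sequence of counterexamples with $\eps\to0$ would contradict Lemma
\ref{limit} and Theorem \ref{plane}.

Now let $V$ have mean curvature at most $h$ in $U\setminus A$. Translate a given
point of $A\cap U$ to $0$, and choose $R$ with $\overline B_{2R}\subset U$. Take
$r_0\le R/20$ with $hr_0\le\eps$. By the claim and (\ref{cover}),
\[
 L_{R'}(\rho r)\le\frac\rho2\,L_{R'+5r}(r)\qquad(r\le r_0,\ R'+6r\le2R).
\]
Iterating, we get for $\rho r_0<r\le r_0$ and all $k\ge0$
\[
 L_R(\rho^kr)\le(\rho/2)^kL_{R+7r}(r)\le
 (\rho/2)^k\mu\big(B_{2R}\cap\{d\ge\kappa\rho r_0\}\big).
\]
The last mass is finite, so $L_R(r)=o(r)$ as $r\to0$. Summation over dyadic
layers gives
\[
 \mu\big(B_R\cap\{0<d<r\}\big)=o(r).
\]
In particular $V$ has finite mass in $B_R\setminus A$.

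Let $\eta_r$ be smooth with values in $[0,1]$, equal to $0$ near $A$ and to $1$
on $\{d\ge r\}$, and with $|\nabla\eta_r|\le C/r$. For $X\in C^1_c(B_R,\R^n)$,
\begin{equation}\label{cut}
 \int\eta_r\dv_SX\,dV=\delta V(\eta_rX)-\int X\cdot S\nabla\eta_r\,dV.
\end{equation}
The last integral tends to $0$ with $r$. Hence the extension of $V$ by zero has
mean curvature at most $h$ in $B_R$. \hfill$\square$

\medskip
{\it Proof of Corollary \ref{cor}.} Given $V$, let $A'\subset A$ be the set of
points near which the conclusion fails. It is relatively closed, and the
extension of $V$ by zero has mean curvature at most $h$ in $U\setminus A'$.
Suppose that $A'\ne\emptyset$. By Baire's theorem, some nonempty relatively open
part of $A'$ lies in one of the given compact sets. That set is $(s,N)$-thin for
some $s<m-1$ and some $N$. If $B$ is a small enough ball centered in this part of
$A'$, then $A'\cap\overline B$ lies in a graph over an $m$-plane with Lipschitz
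constant at most $\eps(m,n,s,N)$. Theorem \ref{main} removes $A'\cap B$, which is
a contradiction. \hfill$\square$

\section{Reduction to varifolds of bounded first variation}

We now prove Theorem \ref{plane}, taking Theorem \ref{radon} for granted. The
argument is divided into five steps.

\medskip
{\it Step one: varifolds without tilt.} Suppose that $V$ satisfies the hypotheses
of Theorem \ref{plane} and that $\tau=0$ holds $V$-almost everywhere on
$\{z\ne0\}$. We show that the conclusion holds in this case, with some constant
$C_2$ in place of $C_1$.

For $\chi\in C^1_c(B_3\setminus A)$, the field $X=\chi\cdot(0,z)$ satisfies
\[
 \dv_SX=\chi\tau+\nabla\chi\cdot S(0,z).
\]
The last term vanishes if $z=0$ or $\tau=0$. Hence $\int\chi\tau\,dV=0$, and
$S=P$ almost everywhere. Stationarity now says that $\nabla_y\mu=0$ in
$B_3\setminus A$, in the sense of distributions.

Let $D=\{|y|<5/2\}$, so that $Z=D\times\{|z|<1\}$ lies in $B_3$. For
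$g\in C^1_c(\{|z|<1\})$, the distribution $\phi\mapsto\int\phi(y)g(z)\,d\mu$ has
zero gradient on $D\setminus A$. By (i) it is constant there. If $g$ vanishes
near $0$, it is constant on all of $D$. Since $A$ has Lebesgue measure zero in
$P$, it follows that
\[
 \mu=dy\otimes\nu\quad\hbox{on }Z\setminus A
\]
for some measure $\nu$ on $\{|z|<1\}$. By (ii), $D$ contains a ball of radius
$1/R_0$ on which $d\ge1/R_0$. So (\ref{poly}) bounds the total mass of $\nu$.
Finally, thinness shows that $\{|y|\le2,\ d(y)\le r\}$ has Lebesgue measure at
most $Cr^{m-s}$. This proves the assertion.

\medskip
{\it Step two: decay up to a tilt term.} Fix $\rho<1/5$ with
$C_2(5\rho)^{m-s}<\rho/(2C_0)$. We claim that there are $\sigma\in(0,1)$ and $C$
such that
\begin{equation}\label{decay}
 W_\rho(x,r)\le\frac\rho{2C_0}\,W(x,r)
 +C\int_{B(x,3r)\cap\{|z|\ge\sigma r\}}\tau\,dV
\end{equation}
whenever $A\subset P$ is thin, $x\in A$, and $V$ is stationary in
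$B(x,5r)\setminus A$.

Otherwise there are counterexamples $A_i,V_i$ with $\sigma=1/i$ and $C=i$. As
before, we normalize them by $x=0$, $r=1$ and $W(0,1)=1$. By Lemma \ref{harnack}
the left side of (\ref{decay}) is bounded independently of $i$. Hence
\[
 \int_{B_3\cap\{|z|\ge1/i\}}\tau\,dV_i\longrightarrow0.
\]
Take a limit $V$ as in Lemma \ref{limit}; no rotation is needed here. Then
$\tau=0$ almost everywhere on $\{z\ne0\}$. By step one, the upper limit of
$W_\rho(0,1)$ is at most $C_2(5\rho)^{m-s}<\rho/(2C_0)$. This is a contradiction.

\medskip
{\it Step three: the tilt estimate.} From now on $A$ and $V$ are as in Theorem
\ref{plane}. Fix a convex $C^2$ function $f$ on $[0,\infty)$ such that $f=0$ on
$[0,\sigma/2]$, $0\le f'\le1$, and $f''>0$ on $[\sigma/2,3]\setminus\{\sigma/2\}$.
The function $\phi(x)=rf(|z|/r)$ is convex and satisfies $|\nabla\phi|\le1$. It
vanishes for $|z|\le\sigma r/2$. For $\sigma r\le|z|\le3r$ its Hessian is at
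least $(c/r)(I-\Pi)$, so that $\Delta_S\phi\ge c\tau/r$ there.

Let $R<R'\le3$. Choose a cutoff $\chi\ge0$ with compact support in $B_{R'}$,
equal to $1$ on $B_R$, with $|\nabla\chi|\le2/(R'-R)$. The field
$\chi\nabla\phi$ vanishes near $P$, and so near $A$. Stationarity gives
\[
 \int\chi\,\Delta_S\phi\,dV=-\int\nabla\chi\cdot S\nabla\phi\,dV.
\]
Since $d\ge|z|$, we conclude that
\begin{equation}\label{tilt}
 \int_{B_R\cap\{\sigma r\le|z|\le3r\}}\tau\,dV\le
 \frac{Cr}{R'-R}\;\mu\big(B_{R'}\cap\{d\ge\sigma r/2\}\big).
\end{equation}
The factor $r$ on the right is what lowers the exponent in the next step.

\medskip
{\it Step four: lowering the exponent.} Let $5/2\le R<R'\le3$ and $\beta\ge0$,
and suppose that
\begin{equation}\label{hyp}
 \mu\big(B_{R'}\cap\{d\ge r\}\big)\le Cr^{-\beta}\qquad(0<r\le1).
\end{equation}
In this step constants may also depend on $R'-R$ and $\beta$. Put
$r_0=(R'-R)/20$. We claim that
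\begin{equation}\label{gain}
 L_R(r)\le Cr^{1-\beta}\qquad(0<r\le r_0).
\end{equation}

Let $r\le r_0$ and $\widetilde R+6r\le(R+R')/2$. Sum (\ref{decay}) over the
points $x_j$ used in (\ref{cover}). The balls $B(x_j,3r)$ have bounded overlap
and lie in $B_{(R+R')/2}\cap\{|z|\le3r\}$. By (\ref{tilt}) and (\ref{hyp}),
\[
 \frac{L_{\widetilde R}(\rho r)}{\rho r}\le
 \frac12\,\frac{L_{\widetilde R+5r}(r)}{r}+Cr^{-\beta}.
\]
Iterate this from any $r\in(\rho r_0,r_0]$. The radii increase by less than
$7r_0$ in total, so the restriction on $\widetilde R$ is respected. We obtain
\[
 \frac{L_R(\rho^kr)}{\rho^kr}\le
 C2^{-k}+C\sum_{j=0}^{k-1}2^{j-k}(\rho^jr)^{-\beta}\le C(\rho^kr)^{-\beta},
\]
which is (\ref{gain}).

Now sum (\ref{gain}) over dyadic layers. If $\beta>1$, we get (\ref{hyp}) in
$B_R$ with exponent $\beta-1$. If $\beta<1$, we get it with exponent $0$. By
(\ref{poly}) we may start from $R'=3$ and $\beta=\gamma$, and $\gamma$ is not an
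integer. After finitely many repetitions we therefore have (\ref{hyp}) with
$\beta=0$ in a ball of radius greater than $5/2$. One more application of
(\ref{gain}) gives
\begin{equation}\label{linear}
 \mu\big(B_{5/2}\cap\{0<d<r\}\big)\le Cr\qquad(r>0).
\end{equation}
The number of repetitions and the intermediate radii depend only on $\gamma$.
Thus $C=C(m,n,s,N)$.

\medskip
{\it Step five: conclusion.} By (\ref{linear}), the extension of $V$ by zero has
mass at most $C$ in $B_{5/2}$. Letting $r\to0$ in (\ref{cut}), and using
(\ref{linear}) again, we find
\[
 |\delta V(X)|\le C\sup|X|\qquad\big(X\in C^1_c(B_{5/2},\R^n)\big).
\]
So $\delta V$ is a measure, and Theorem \ref{radon} shows that $V$ is stationary
in $B_{5/2}$. The monotonicity formula now gives $\mu(B(x,r))\le Cr^m$ for
$|x|\le9/4$ and $r\le1/4$.

For $r\le1/16$, the set $\overline B_2\cap\{d\le r\}$ is covered by at most
$Cr^{-s}$ balls of radius $3r$ centered in $A\cap B_{9/4}$. Hence its measure is
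at most $Cr^{m-s}$. For larger $r$ this follows from the bound on the total mass.
Theorem \ref{plane} is proved. \hfill$\square$

\section{Removability when the first variation is a measure}

It remains to prove Theorem \ref{radon}. We first point out what it leaves to be
done for sets which are not flat.

\begin{rem}\rm
By (\ref{cut}) and Theorem \ref{radon}, a stationary varifold extends across an
arbitrary thin set as soon as it satisfies (\ref{linear}) locally. Flatness was
used only to obtain estimates of this kind. It enters through the barriers of
Lemma \ref{barrier} and through the convex function $\phi$ of step three, which
vanishes on $A$ and still detects tilt. We do not know a substitute for $\phi$
when $A$ is far from every $m$-plane.
\end{rem}

{\it Proof of Theorem \ref{radon}.} Write $\delta V(X)=\int X\cdot e\,d\omega$,
where $\omega\ge0$ is a Radon measure carried by $A$ and $|e|=1$. Suppose that
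$\omega\ne0$. We shall first make $e$ constant by a blow-up, and then use the
oddness of the kernel in the monotonicity formula.

Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$
on $[1,\infty)$. Put
\[
 \theta(x,r)=r^{-m}\int\varphi(|x'-x|/r)\,d\mu(x').
\]
Since $\varphi'\le0$, the field $X(x')=\varphi(|x'-x|/r)(x'-x)$ satisfies
\[
 \dv_SX\ge m\,\varphi(|x'-x|/r)+\frac{|x'-x|}{r}\,\varphi'(|x'-x|/r).
\]
The integral of the right side is $-r^{m+1}\partial_r\theta(x,r)$. Hence, for
$\rho<R$ and $\overline B(x,R)\subset U$,
\begin{equation}\label{mono}
 \theta(x,\rho)\le\theta(x,R)+\int_\rho^R\frac{dr}{r^{m+1}}
 \int\varphi\Big(\frac{|x'-x|}r\Big)(x'-x)\cdot e(x')\,d\omega(x').
\end{equation}

Fix $s'$ with $s<s'<m-1$. Then $H^{s'}(A)=0$. By the density and differentiation
theorems for Radon measures ([MA], chapters 2 and 6), we can choose $x_0\in A$
which is a Lebesgue point of $e$ with respect to $\omega$, and at which
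\[
 \limsup_{r\to0}\ r^{-s'}\omega\big(\overline B(x_0,r)\big)=\infty.
\]
Fix $r_0$ with $\overline B(x_0,r_0)\subset U$. Maximizing this quotient over the
intervals $[1/i,r_0]$, we find radii $r_i\to0$ such that
\begin{equation}\label{record}
 \omega\big(\overline B(x_0,r)\big)\le(r/r_i)^{s'}\,
 \omega\big(\overline B(x_0,r_i)\big)\qquad(r_i\le r\le r_0),
\end{equation}
and such that $\lambda_i=r_i^{1-m}\omega(\overline B(x_0,r_i))\to\infty$. For
$r_i\le r\le r_0$ and large $i$, formulas (\ref{mono}) and (\ref{record}) give
\[
 \theta(x_0,r)\le\theta(x_0,r_0)+
 \int_r^{r_0}t^{-m}\omega\big(B(x_0,t)\big)\,dt\le C\lambda_i .
\]
Here we used $s'<m-1$.

Push $V$ forward by $x\mapsto(x-x_0)/r_i$ and divide by $\lambda_i$. The last
estimate bounds the masses of the resulting varifolds on every ball. The total
variations of their first variations give mass $1$ to $\overline B_1$, and by
(\ref{record}) they are bounded on every ball. Since $x_0$ is a Lebesgue point,
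the directions converge in mean, on every ball, to $e_0=e(x_0)$. We pass to a
subsequential limit and denote the limit objects again by $V,\mu,\omega,A$. Then
$V$ is a varifold in $\R^n$, $A$ is thin, $\omega$ is carried by $A$, and
\begin{gather*}
 \delta V(X)=\int X\cdot e_0\,d\omega,\qquad \omega(\overline B_1)\ge1,\\
 \mu(B_R)\le CR^m,\qquad \omega(B_R)\le R^{s'}\qquad(R\ge1).
\end{gather*}

Testing with the field $\varphi(|x'-x|/2r)\,e_0$ gives
\begin{equation}\label{force}
 \omega\big(B(x,r)\big)\le\frac Cr\,\mu\big(B(x,2r)\big)\le Cr^{m-1}\theta(x,4r).
\end{equation}
Put
\[
 I(r)=\int\exp(-|x|)\,\theta(x,r)\,d\omega(x).
\]
By the growth bounds, $I$ is bounded on compact subsets of $(0,\infty)$.

Integrate (\ref{mono}), with $R=1$ and $e=e_0$, against
$\exp(-|x|)\,d\omega(x)$. The kernel $\varphi(|x'-x|/r)\,(x'-x)\cdot e_0$ changes
sign when $x$ and $x'$ are exchanged. In the double integral we may therefore
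replace $\exp(-|x|)$ by
\[
 \tfrac12\big(\exp(-|x|)-\exp(-|x'|)\big).
\]
For $|x-x'|\le r\le1$ this has modulus at most $Cr\exp(-|x|)$. Together with
(\ref{force}) we obtain
\begin{align*}
 I(\rho)&\le I(1)+C\int_\rho^1r^{1-m}
 \int\exp(-|x|)\,\omega\big(B(x,r)\big)\,d\omega(x)\,dr\\
 &\le I(1)+C\int_\rho^1I(4r)\,dr.
\end{align*}
Thus $J(\rho)=\sup\{I(r):\rho\le r\le4\}$ satisfies
$J(\rho)\le C+C\int_\rho^1J(r)\,dr$. By Gronwall's inequality, $I$ is bounded on
$(0,4]$. Using (\ref{force}) once more, we get
\[
 \int_{\overline B_1}\omega\big(B(x,r)\big)\,d\omega(x)\le Cr^{m-1}\qquad(0<r<1).
\]

On the other hand, $A\cap\overline B_1$ splits into at most $Cr^{-s}$ disjoint
Borel sets $E_j$ of diameter less than $r$. By the Cauchy--Schwarz inequality,
the left side is at least
\[
 \sum_j\omega(E_j)^2\ge C^{-1}r^s\,\omega(\overline B_1)^2\ge C^{-1}r^s.
\]
Since $s<m-1$, this is impossible for small $r$. Hence $\omega=0$, which proves
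Theorem \ref{radon} and completes the proof of Theorem \ref{main}.
\hfill$\square$

\end{document}
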